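\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Arithmetic reverse Khovanskii--Teissier inequalities]{Arithmetic reverse Khovanskii--Teissier inequalities and their equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B,C$ be nef hermitian line bundles on a projective arithmetic variety of dimension $n$. We prove that
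$$
(B^k\cdot A^{n-k})\cdot(A^k\cdot C^{n-k})\geq \frac{k!(n-k)!}{n!}(A^n)\cdot(B^k\cdot C^{n-k}),
$$
and that the constant is optimal. More generally, we establish over number fields all the correlation inequalities that Huh, Micha{\l}ek, Wang and Xiao obtained for projective varieties. We also give a necessary and sufficient numerical condition for equality in each of them, both for arithmetic varieties and for projective varieties in any characteristic. As applications we obtain inequalities for heights, for arithmetic degrees of rational maps and for Mahler measures.
\end{abstract}

\maketitle

\section{Introduction}

The reverse Khovanskii--Teissier inequality bounds a product of nef classes in terms of the degrees of its factors. It arose in the work of Xiao \cite{Xia15} and Popovici \cite{Pop16} on Morse inequalities. Its sharp form is due to Lehmann and Xiao \cite{LX17} for compact K\"ahler manifolds, and to Jiang and Li \cite{JL23} for projective varieties in any characteristic. Recently Huh, Micha{\l}ek, Wang and Xiao \cite{HMWX} placed it, together with the Hodge index inequality, in a large family of sharp correlation inequalities.

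Less is known for arithmetic intersection numbers. In their study of height growth, Hu and Song \cite[Theorem~2.5]{HS} proved an arithmetic reverse Khovanskii--Teissier inequality with a non-optimal constant by iterating a bilinear inequality (compare \cite{HX}). The sharp inequality is not a formal consequence of the Hodge index inequality, since it fails for some Lorentzian polynomials (see \cite{HMWX}). Our first result is that it holds over number fields.

\begin{thm}\label{thm:rkt}
Let $X$ be an arithmetic variety of dimension $n$ and let $A,B,C$ be nef hermitian line bundles on $X$. Then for $1\leq k\leq n-1$,
\begin{equation}\label{eq:rkt}
(B^k\cdot A^{n-k})\cdot(A^k\cdot C^{n-k})\geq \frac{k!(n-k)!}{n!}(A^n)\cdot(B^k\cdot C^{n-k}).
\end{equation}
\end{thm}

In fact the whole family of \cite{HMWX} holds. For $s\in\ZZ_{\geq0}^r$ we write $|s|=\sum s_i$, $s!=\prod s_i!$ and $B^s=B_1^{s_1}\cdots B_r^{s_r}$. A \emph{cover} of $m\in\ZZ_{\geq 0}^r$ is a finite family of weights $\lambda_j>0$ and integer vectors $s_j=(s_{j1},\dots,s_{jr})$ such that
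$$
0\leq s_j\leq m\qquad\text{and}\qquad \sum_j\lambda_js_j=m.
$$
We put $\Lambda=\sum_j\lambda_j$.

\begin{thm}\label{thm:main}
Let $A,B_1,\dots,B_r,H_1,\dots,H_q$ be nef hermitian line bundles on an arithmetic variety of dimension $n+q$. Let $m\in\ZZ_{>0}^r$ with $|m|=n$, and for $0\leq s\leq m$ set
$$
G(s)=\frac{s!}{|s|!}\,(A^{|s|}\cdot B^{m-s}\cdot H_1\cdots H_q).
$$
Then for every cover of $m$,
\begin{equation}\label{eq:main}
G(m)\,G(0)^{\Lambda-1}\leq\prod_jG(s_j)^{\lambda_j}.
\end{equation}
\end{thm}

Over an algebraically closed field, \eqref{eq:main} is a restatement of the main theorem of \cite{HMWX}. The cover of $m=(k,n-k)$ by $(k,0)$ and $(0,n-k)$ gives \eqref{eq:rkt}. The cover of $m=2$ by $s=1$ with weight $2$ gives the Hodge index inequality. All the constants are optimal (Remark~\ref{rem:sharp}), and the theorem holds for nef adelic line bundles as well (\S\ref{subsec:vp}).

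Jiang and Li asked when equality holds in \eqref{eq:rkt}, and settled the case of surfaces. We give a criterion for every cover, in the geometric as well as the arithmetic setting. Say that an index $i$ is \emph{cut} if $0<s_{ji}<m_i$ for some $j$. Divide the other indices into \emph{blocks}, by putting $i$ and $i'$ in the same block when $s_{ji}=0\iff s_{ji'}=0$ for all $j$. For a block $P$, let $s_P$ be the vector obtained from $s$ by setting the coordinates outside $P$ to zero. Let $e_1,\dots,e_r$ be the standard basis of $\ZZ^r$.

\begin{thm}\label{thm:equality}
Keep the notation of Theorem~\ref{thm:main}, allowing also nef divisors on a projective variety over an algebraically closed field of any characteristic. Assume that $n\geq2$ and $G(0)G(m)>0$, and put $g=G/G(0)$ and $a_i=g(e_i)$.
\begin{enumerate}
\item Equality holds in \eqref{eq:main} if and only if
\begin{equation}\label{eq:factor}
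g(s)=\prod_{i\ \mathrm{cut}}a_i^{s_i}\cdot\prod_{P\ \mathrm{block}}g(s_P)\qquad\text{for all }0\leq s\leq m.
\end{equation}
\item Suppose that $q=0$ and that each block is a single index $i$ with $m_i=1$. Then equality holds if and only if $A$ is numerically equivalent to $\sum a_iB_i$ and $(B^{m'})=0$ for all $m'\neq m$ with $|m'|=n$.
\end{enumerate}
\end{thm}

For $r=1$, part (2) is the solution of Teissier's proportionality problem \cite{BFJ09,Cut15,Iko15}. For $m=(1,1)$ it recovers the result of \cite{JL23} on surfaces. For \eqref{eq:rkt} the criterion takes the following form.

\begin{cor}\label{cor:rktequality}
In either setting, suppose that $(A^n)\cdot(B^k\cdot C^{n-k})>0$. Then equality holds in \eqref{eq:rkt} if and only if
$$
((A+xB+yC)^n)=p_1(x)\,p_2(y)
$$
for polynomials $p_1$ and $p_2$ of degrees $k$ and $n-k$.
\end{cor}

It was suggested in \cite{JL23} that equality might force $B$ and $C$ to have numerical dimensions $k$ and $n-k$, and $A$ to lie in their span. The corollary confirms the first assertion. It also shows that the second fails: take the classes $A=(1,1,1)$, $B=(1,2,0)$, $C=(0,0,1)$ on $(\PP^1)^3$, with $k=2$. Outside case (2) our criterion is only numerical. We do not prove that $A$ splits into nef summands indexed by the blocks.

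The proof of Theorem~\ref{thm:main} is an induction on the dimension, modelled on the classical proof of the Loomis--Whitney and Bollob\'as--Thomason inequalities \cite{BT95} by slicing and H\"older's inequality. The slices are produced by Yuan's bigness theorem and arithmetic Fujita approximation. They take the place of the restricted volumes used in \cite{HMWX} for $m=(1,\dots,1)$. In \cite{HMWX} the general case is then reached through operators preserving volume polynomials. We instead split the members of the cover at each step, which treats all $m$ at once. This also gives a short proof of the geometric theorem, and it shows that equality passes to the lower dimension.

We record three applications. The first is a B\'ezout inequality for heights, with no error term (for the geometric case see \cite{Xia19,JL23,HMWX}).

\begin{cor}\label{cor:bezout}
Let $H,A_1,\dots,A_r$ be nef hermitian line bundles on an arithmetic variety of dimension $n$, and let $c\in\ZZ_{>0}^r$ with $|c|\leq n$. Then
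$$
(H^n)^{r-1}\,(A_1^{c_1}\cdots A_r^{c_r}\cdot H^{n-|c|})\leq\frac{(|c|!)^{r-1}}{\prod_i(|c|-c_i)!}\prod_{i=1}^r(A_i^{c_i}\cdot H^{n-c_i}).
$$
\end{cor}

Next, let $H$ be nef with $(H^n)>0$. For a dominant rational self-map $f$ of $X$, put $\widehat{\deg}_i(f)=(\pi_1^*H^{n-i}\cdot\pi_2^*H^i)$, where $\pi_1$ and $\pi_2$ are the projections from the graph of $f$.

\begin{cor}\label{cor:dynamics}
For dominant rational self-maps $f_1,f_2$ of an arithmetic variety of dimension $n$ and for $0\leq i\leq n$,
$$
\widehat{\deg}_i(f_1\circ f_2)\leq\frac{\binom ni}{(H^n)}\,\widehat{\deg}_i(f_1)\cdot\widehat{\deg}_i(f_2).
$$
\end{cor}

Finally, let $V\subset\mathbb{G}_m^N$ be a subvariety of dimension $n-1$ that is irreducible over $\QQ$. For a set $I$ of $n$ coordinates, the push-forward of $V$ to $\mathbb{G}_m^I$ is the divisor of a primitive integer polynomial. Let $h_I$ be the logarithmic Mahler measure of this polynomial. For any set $J$ of coordinates, put $h(J)=\sum_{I\supset J}h_I$.

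\begin{cor}\label{cor:mahler}
For every partition $I=I_1\sqcup\dots\sqcup I_k$ of a set of $n$ coordinates,
$$
h_I\cdot h(\emptyset)^{k-1}\leq h(I_1)\cdots h(I_k).
$$
\end{cor}

Section~\ref{sec:prelim} collects the results that we quote. The inequalities are proved in Section~\ref{sec:ineq} and applied in Section~\ref{sec:appl}. The equality cases are treated in Section~\ref{sec:equality}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We treat two settings in parallel.

In the \emph{geometric setting}, $X$ is an integral projective variety over a fixed algebraically closed field, and a \emph{class} is a $\QQ$-line bundle.

In the \emph{arithmetic setting}, $X$ is an \emph{arithmetic variety}, that is, an integral scheme which is flat and projective over $\ZZ$. Its dimension is the Krull dimension. Intersection numbers are invariant under birational pull-back, so we always take $X$ normal with smooth generic fibre. A \emph{class} is a $\QQ$-line bundle with a smooth hermitian metric invariant under complex conjugation. It is \emph{nef} if its curvature is semipositive and its degree on every integral closed subscheme of dimension one is non-negative. A hermitian line bundle $B$ is \emph{ample} if it is ample on $X$, its curvature is positive, and $H^0(X,kB)$ is generated by sections of supremum norm $<1$ for $k\gg0$.

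We write $L\geq M$ if some positive multiple of $L-M$ has a non-zero section, which in the arithmetic setting must have supremum norm $\leq1$. Birational pull-backs are omitted from the notation. Two real combinations of classes are \emph{numerically equivalent} if they have the same intersection with every product of $\dim X-1$ classes.

\subsection{Intersection numbers}
We use the following standard facts; for the arithmetic setting see \cite{Zha95a}, \cite{BGS94} and \cite[\S\S1--2]{Mor00}. Nefness is preserved by pull-back. The sum of a nef and an ample class is ample, and every class is a difference of ample classes. If $\dim X=n$ and $L_1,\dots,L_{n-1}$ are nef, then $(L\cdot L_1\cdots L_{n-1})\geq0$ whenever $L$ is nef or $L\geq0$. By telescoping,
\begin{equation}\label{eq:monotone}
(P^k\cdot\beta)\geq(Q^k\cdot\beta)
\end{equation}
if $P\geq Q$ are nef and $\beta$ is a product of $n-k$ nef classes.

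In the arithmetic setting, a non-zero section $s$ of $L$ satisfies
\begin{equation}\label{eq:restriction}
(L\cdot L_1\cdots L_{n-1})=(L_1\cdots L_{n-1})_{\dv(s)}-\int_{X(\CC)}\log\|s\|\,c_1(L_1)\cdots c_1(L_{n-1}).
\end{equation}
We also use the projection formula for a morphism $X\to Y$. A product vanishes if more than $\dim Y$ of its factors come from $Y$. If exactly $\dim Y$ of them do, it equals their product on $Y$ times the degree of the other factors on the generic fibre.

\subsection{Volumes}
Two deeper results enter the proof. The first is Siu's inequality: for nef classes $P$ and $Q$,
$$
\vol(P-Q)\geq(P^n)-n(P^{n-1}\cdot Q).
$$
See \cite[Theorem~2.2.15]{Laz04} and its proof. The arithmetic version is Yuan's theorem \cite[Theorem~2.2]{Yua08}. It is stated there for ample classes, and the nef case follows by adding the same small ample class to $P$ and $Q$.

The second is Fujita approximation: if $\vol(L)>0$ and $\eta>0$, then on some birational model of $X$ there is a nef class $P'$ with $L\geq P'$ and $(P'^n)\geq\vol(L)-\eta$. See \cite{Tak07,LM09} for arbitrary characteristic and \cite{Che10,Yua09} for the arithmetic setting. Together the two results give the following lemma.

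\begin{lem}\label{lem:step}
Let $P,B$ be nef classes on $X$, where $\dim X=n$. Let $\delta>0$ be a rational number with $(P^n)>n\delta(P^{n-1}\cdot B)$, and let $\eta>0$. Then on some birational model of $X$ there is a nef class $P'$ such that
$$
P\geq P'+\delta B\qquad\text{and}\qquad(P'^n)\geq(P^n)-n\delta(P^{n-1}\cdot B)-\eta.
$$
\end{lem}

\subsection{Volume polynomials}\label{subsec:vp}
In either setting, a \emph{volume polynomial} of degree $n\geq1$ is a coefficientwise limit $F$ of polynomials
$$
c\cdot((x_0A+x_1B_1+\dots+x_rB_r)^n),
$$
where $c>0$, the classes $A,B_1,\dots,B_r$ are nef on some $X$ of dimension $n$, and all these data may vary. For such a limit we still write $(A^k\cdot B^u)$ for the number $\partial_0^k\partial_1^{u_1}\cdots\partial_r^{u_r}F/n!$, where $k+|u|=n$.

Intersection numbers of nef adelic line bundles \cite{Zha95b,YZ} are limits of intersection numbers of nef classes on models. They therefore define volume polynomials in the arithmetic setting. The only example that we need is $\OO(1)$ on $\PP^d_\ZZ$ with its \emph{canonical metric}. It is the uniform limit of the nef classes $\frac1k\varphi_k^*\OO(1)_{\mathrm{FS}}$, where $\varphi_k$ raises the coordinates to the $k$-th power. Its self-intersection number is $0$.

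\section{Inequalities between intersection numbers via slicing}\label{sec:ineq}

\subsection{Cutting by an irreducible divisor}
To argue by induction we must represent an ample class by a prime divisor with a negligible archimedean contribution. Arithmetic Bertini theorems of this kind are due to Charles \cite{Cha21} and Wilms \cite{Wil22}. We include a direct proof of the version that we use.

\begin{lem}\label{lem:bertini}
Let $B$ be an ample hermitian line bundle on an arithmetic variety $X$ of dimension $n\geq3$. Let $\mu$ be a smooth volume form of mass $1$ on $X(\CC)$, invariant under conjugation, and let $\epsilon>0$. Then there are $k\geq1$ and $s\in H^0(X,kB)$ such that $\dv(s)$ is a horizontal prime divisor and $\int|\log\|s\||\,d\mu\leq\epsilon k$.
\end{lem}

\begin{proof}
Let $K$ be the algebraic closure of $\QQ$ in the function field of $X$, so that $X_\QQ$ is smooth and geometrically connected over $K$. Let $r_k=O(k^{n-1})$ be the rank of $H^0(X,kB)$. The section ring is finitely generated, so there is $c>0$ such that for $k\gg0$ the lattice $H^0(X,kB)$ contains $r_k$ independent sections of norm at most $e^{-ck}$. Hence, for every integer $M\geq1$,
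\begin{itemize}
\item[$(*)$] each element of $H^0(X,kB)_\RR$ lies within distance $Mr_ke^{-ck}$ of each coset of $M\cdot H^0(X,kB)$.
\end{itemize}

\emph{Step 1: a section with small archimedean contribution.} Let $\sigma_1,\dots,\sigma_{r_k}$ be an $L^2(\mu)$-orthonormal basis of $H^0(X,kB)_\RR$. By the asymptotics of the Bergman kernel \cite{Tia90}, we have $1\leq\sum\|\sigma_i\|^2\leq Ck^{n-1}$ on $X(\CC)$ for $k\gg0$. Put $\sigma=\sum b_i\sigma_i$, with independent coefficients $b_i$ uniformly distributed in $[-1,1]$. Then $\|\sigma\|\leq k^n/2$ for $k\gg0$.

At each point $x$ some $\|\sigma_i(x)\|$ is at least $r_k^{-1/2}$. Conditioning on the other coefficients, we see that $\|\sigma(x)\|<k^{-n}$ with probability at most $r_k^{1/2}k^{-n}$. By Fubini's theorem we can choose $\sigma$ with $\|\sigma\|\geq k^{-n}$ outside a set of measure $o(1)$. Applying $(*)$ to $k^{-n}\sigma$ gives $u_k\in H^0(X,kB)$ with $\|u_k\|\leq1$ everywhere and $\|u_k\|\geq k^{-2n}/2$ outside that set.

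The functions $\frac1k\log\|u_k\|^2$ are non-positive and $c_1(B)$-plurisubharmonic, and they tend to $0$ in measure. By compactness they tend to $0$ in $L^1$. Fix $k_0$ such that $k_0B$ is very ample and $\int\log\|u_{k_0}\|\,d\mu\geq-\epsilon k_0/2$.

\emph{Step 2: a pencil.} Choose a closed point on each component of $\dv(u_{k_0})$. Then choose a prime $p$, different from their residue characteristics, over which $X$ is smooth. By Poonen's Bertini theorem \cite{Poo04}, for $l\gg0$ some section of $lk_0B$ on $X_{\FF_p}$ defines a smooth divisor. By Serre vanishing it lifts to a section $v\in H^0(X,lk_0B)$ that vanishes at none of the chosen points. These properties depend only on the class of $v$ modulo an integer $M$ independent of $l$. So for large $l$, $(*)$ allows us to assume that $\|v\|\leq1$.

Put $u=u_{k_0}^l$ and $k_1=lk_0$. The divisors of $u$ and $v$ have no common component. The divisor of $v$ on $X_\QQ$ is smooth and ample, and $\dim X_\QQ\geq2$, so it is geometrically integral over $K$. The same is then true of the divisor of $u-\zeta v$ for all but finitely many $\zeta\in\overline K$.

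\emph{Step 3: the section $s$.} For a large prime $\ell$, set
$$
s=\sum_{i=0}^{\ell-1}u^iv^{\ell-1-i}=\prod_{\zeta^\ell=1,\ \zeta\neq1}(u-\zeta v),\qquad k=(\ell-1)k_1.
$$
The primitive $\ell$-th roots of unity are conjugate over $K$, so $\dv(s)$ is prime on $X_\QQ$.

Suppose that $s$ vanishes on a vertical prime divisor $W$. Then $v$ does not vanish on $W$, and $(u/v)|_W$ is a root of the $\ell$-th cyclotomic polynomial. The map $u/v\colon X\dashrightarrow\PP^1_\ZZ$ is dominant, hence flat on a dense open set. Thus $(u/v)|_W$ is algebraic over the prime field for only finitely many $W$. For each of these, $\ell$ must be the order of $(u/v)|_W$ or the characteristic of $W$. So $\dv(s)$ has no vertical component when $\ell$ is large.

No section $u-\zeta v$ vanishes on a component of $X(\CC)$. Therefore the function $\zeta\mapsto\int\log\|u-\zeta v\|\,d\mu$ is continuous on the unit circle. By Jensen's formula its mean is $\int\log\max(\|u\|,\|v\|)\,d\mu\geq-\epsilon k_1/2$. Hence $\int\log\|s\|\,d\mu\geq-3\epsilon k/4$ for large $\ell$. Since $\|s\|\leq\ell$, we obtain $\int|\log\|s\||\,d\mu\leq3\epsilon k/4+2\log\ell\leq\epsilon k$.
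\end{proof}

\begin{prop}\label{prop:derivative}
In either setting, each partial derivative of a volume polynomial of degree $n\geq2$ is a volume polynomial.
\end{prop}

\begin{proof}
Every linear form with non-negative coefficients is a volume polynomial, as one sees on $\PP^1$ or on $\Spec\ZZ$. So let $n\geq3$. By approximation and scaling, we may assume that the polynomial comes from ample line bundles on some $X$. Let $B$ be the bundle whose variable is differentiated. In the geometric setting, restrict to a general member of $|kB|$ for $k\gg0$. In the arithmetic setting, let $Y=\dv(s)$ be given by Lemma~\ref{lem:bertini}. For fixed classes $L_1,\dots,L_{n-1}$, formula \eqref{eq:restriction} gives
$$
(B\cdot L_1\cdots L_{n-1})=\tfrac1k(L_1\cdots L_{n-1})_Y+O(\epsilon).
$$
Pull back to a normal, generically smooth model of $Y$ and let $\epsilon\to0$.
\end{proof}

\subsection{Slicing a nef class}

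\begin{lem}\label{lem:slice}
Let $A,B$ be nef classes on $X$ with $(A^{n-1}\cdot B)>0$, where $\dim X=n$. For every rational $0<\delta<1$ there are nef classes $P_0=A,P_1,\dots,P_N$ on a birational model of $X$ such that $P_{t-1}\geq P_t+\delta B$ for $1\leq t\leq N$ and
\begin{equation}\label{eq:slice}
(A^n)\leq n\delta\sum_{t=1}^N(P_t^{n-1}\cdot B)+O(\delta).
\end{equation}
The implied constant depends only on $A$ and $B$.
\end{lem}

\begin{proof}
As long as $(P_t^n)>n\delta(P_t^{n-1}\cdot B)$, obtain $P_{t+1}$ from $P_t$ by Lemma~\ref{lem:step} with $\eta=\delta^2$. Since $A\geq P_t+t\delta B$, we have $t\delta\leq(A^n)/(A^{n-1}\cdot B)$. So the process stops at some $N=O(1/\delta)$, and
$$
(A^n)=\sum_{t=0}^{N-1}\big((P_t^n)-(P_{t+1}^n)\big)+(P_N^n)\leq n\delta\sum_{t=0}^N(P_t^{n-1}\cdot B)+N\delta^2.
$$
The term with $t=0$ and the term $N\delta^2$ are $O(\delta)$.
\end{proof}

\subsection{The general inequality}
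Let $(\lambda_j,s_j)$ be a cover of $m$, and let $i$ be an index with $m_i>0$. Put $\theta_j=s_{ji}/m_i\in[0,1]$, so that $\sum_j\lambda_j\theta_j=1$. Replace each member $(\lambda_j,s_j)$ by the two members
\begin{equation}\label{eq:derived}
(\lambda_j\theta_j,\ s_j-e_i)\qquad\text{and}\qquad(\lambda_j(1-\theta_j),\ s_j),
\end{equation}
and discard those of weight zero. The remaining vectors lie between $0$ and $m-e_i$, and their weighted sum is $m-e_i$. We obtain a cover of $m-e_i$ with the same total weight $\Lambda$, which we call the \emph{derived cover}.

\begin{thm}\label{thm:poly}
Let $F$ be a volume polynomial of degree $n$ in either setting. Let $m\in\ZZ^r_{\geq0}$ with $|m|=n$, and put $G(s)=\frac{s!}{|s|!}(A^{|s|}\cdot B^{m-s})$. Then \eqref{eq:main} holds for every cover of $m$.
\end{thm}

\begin{proof}
If $n=1$, each $s_j$ is $0$ or $m$, and \eqref{eq:main} is an identity. Let $n\geq2$ and assume the theorem in degree $n-1$. Both sides of \eqref{eq:main} are continuous and homogeneous of degree $\Lambda$ in $F$. So we may assume that $F$ comes from ample classes $A,B_1,\dots,B_r$ on some $X$.

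Choose $i$ with $m_i>0$, apply Lemma~\ref{lem:slice} to $A$ and $B_i$, and set
$$
G_t(s)=\frac{s!}{|s|!}(P_t^{|s|}\cdot B^{m-s}).
$$
Then $G_0=G$ and $G_t(0)=G(0)$, and \eqref{eq:slice} becomes
\begin{equation}\label{eq:one}
G(m)\leq m_i\delta\sum_{t=1}^NG_t(m-e_i)+O(\delta).
\end{equation}
Differentiate the volume polynomial of $P_t,B_1,\dots,B_r$ with respect to $x_i$. By Proposition~\ref{prop:derivative}, the induction hypothesis applies to the result. For the derived cover it gives
\begin{equation}\label{eq:two}
G_t(m-e_i)\,G(0)^{\Lambda-1}\leq\prod_j\Big(G_t(s_j-e_i)^{\theta_j}\,G_t(s_j)^{1-\theta_j}\Big)^{\lambda_j},
\end{equation}
where factors with exponent zero are omitted.

We now estimate each factor. If $\theta_j=0$, then $G_t(s_j)\leq G(s_j)$ by \eqref{eq:monotone}. If $\theta_j>0$, apply \eqref{eq:monotone} to $P_{t-1}\geq P_t+\delta B_i$ and keep the first two terms of the binomial expansion. This gives
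$$
G_{t-1}(s_j)\geq G_t(s_j)+\delta s_{ji}\,G_t(s_j-e_i).
$$
Put $D_{tj}=G_{t-1}(s_j)^{1/\theta_j}-G_t(s_j)^{1/\theta_j}$. The function $y\mapsto y^{1/\theta_j}$ is convex and $s_{ji}/\theta_j=m_i$, so
$$
D_{tj}\geq m_i\delta\,G_t(s_j-e_i)\,G_t(s_j)^{1/\theta_j-1}.
$$
Thus the $j$-th bracket in \eqref{eq:two} is at most $(D_{tj}/(m_i\delta))^{\theta_j}$. Since $\sum\lambda_j\theta_j=1$, H\"older's inequality yields
\begin{align*}
m_i\delta\sum_{t=1}^NG_t(m-e_i)\,G(0)^{\Lambda-1}
&\leq\prod_{\theta_j=0}G(s_j)^{\lambda_j}\cdot\sum_{t=1}^N\prod_{\theta_j>0}D_{tj}^{\lambda_j\theta_j}\\
&\leq\prod_{\theta_j=0}G(s_j)^{\lambda_j}\cdot\prod_{\theta_j>0}\Big(\sum_{t=1}^ND_{tj}\Big)^{\lambda_j\theta_j}.
\end{align*}
The sum $\sum_tD_{tj}$ telescopes and is at most $G(s_j)^{1/\theta_j}$. So the right side is at most $\prod_jG(s_j)^{\lambda_j}$. Combine this with \eqref{eq:one} and let $\delta\to0$.
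\end{proof}

\subsection{Proof of Theorems~\ref{thm:rkt} and \ref{thm:main}}
Take the volume polynomial of the classes $A$, $B_i$ and $H_l$. Differentiate it once in the variable of each $H_l$, and then set these variables to zero. By Proposition~\ref{prop:derivative} the result is a volume polynomial of degree $n$, so Theorem~\ref{thm:poly} gives Theorem~\ref{thm:main}. Theorem~\ref{thm:rkt} is the special case described in the introduction. \qed

\medskip
The same argument applies in the geometric setting. For $r=1$, $m=k\geq2$ and the cover with the single member $s=k-1$ of weight $k/(k-1)$, we recover the Khovanskii--Teissier inequality
\begin{equation}\label{eq:kt}
(P^k\cdot\beta)\,(A^k\cdot\beta)^{k-1}\leq(P\cdot A^{k-1}\cdot\beta)^k,
\end{equation}
where $A$ and $P$ are nef and $\beta$ is a product of nef classes. For $k=1$ it is trivial.

\begin{remark}\label{rem:sharp}
The inequality \eqref{eq:main} is sharp for every $m$ and every cover. Let
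$$
X=\PP^{m_1}_\ZZ\times\dots\times\PP^{m_{r-1}}_\ZZ\times\PP^{m_r-1}_\ZZ,
$$
which has dimension $n$. For $i<r$ let $B_i$ be $\OO(1)$ on the $i$-th factor with its canonical metric. Let $B_r$ be an ample hermitian line bundle on the last factor. By the projection formula, $(B^m)>0$ and all other monomials of degree $n$ in the $B_i$ vanish. For $A=\sum B_i$ the function $G$ is therefore constant, and \eqref{eq:main} is an equality. For $q>0$, add a factor $\PP^q_\ZZ$ and let every $H_l$ be its canonical $\OO(1)$.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Proof of Corollary~\ref{cor:bezout}}
We may assume that $r\geq2$. Apply Theorem~\ref{thm:main} with $A=H$, $B_i=A_i$, $m=c$, and $n-|c|$ auxiliary classes equal to $H$. The vectors $c-c_ie_i$ with weights $1/(r-1)$ form a cover, so
$$
G(c)^{r-1}G(0)\leq\prod_iG(c-c_ie_i).
$$
Here $G(c)=\frac{c!}{|c|!}(H^n)$ and $G(c-c_ie_i)=\frac{c!}{c_i!(|c|-c_i)!}(A_i^{c_i}\cdot H^{n-c_i})$. The factor $(c!)^{r-1}$ cancels, and the assertion follows. \qed

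\subsection{Proof of Corollary~\ref{cor:dynamics}}
Choose a birational morphism $p_1\colon W\to X$ such that $p_2=f_2\circ p_1$ and $p_3=f_1\circ p_2$ are morphisms, and put $L_j=p_j^*H$. By Theorem~\ref{thm:rkt}, or trivially if $i\in\{0,n\}$,
$$
(L_2^n)\cdot(L_1^{n-i}\cdot L_3^i)\leq\binom ni(L_1^{n-i}\cdot L_2^i)\cdot(L_2^{n-i}\cdot L_3^i).
$$
By the projection formula these four numbers are, in order, $\deg(p_2)(H^n)$, $\widehat{\deg}_i(f_1\circ f_2)$, $\widehat{\deg}_i(f_2)$ and $\deg(p_2)\,\widehat{\deg}_i(f_1)$. \qed

\subsection{Proof of Corollary~\ref{cor:mahler}}
We may assume that $k\geq2$. Let $X$ be a model of the closure of $V$ in $(\PP^1_\ZZ)^N$. Let $B_i$ be the pull-back of the canonical $\OO(1)$ from the $i$-th factor, and put $A=\sum_{i=1}^NB_i$. The canonical multiheight of a hypersurface is its Mahler measure \cite{Mai00}, so $(\prod_{i\in I}B_i)=h_I$. By the projection formula, every product containing some $B_i^2$ vanishes.

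Apply Theorem~\ref{thm:poly} to $A$ and $(B_i)_{i\in I}$ with $m=(1,\dots,1)$, and identify vectors with subsets of $I$. Then $G(S)=h(I\setminus S)$. The sets $I\setminus I_j$ with weights $1/(k-1)$ form a cover, and \eqref{eq:main} for this cover is the assertion. \qed

\section{Characterization of the equality case}\label{sec:equality}

\subsection{Equality passes to the derived cover}
Keep the notation of Theorem~\ref{thm:poly} and assume that $G(0)G(m)>0$. The cover $\{s,m-s\}$ shows that $G(s)>0$ for all $0\leq s\leq m$.

\begin{prop}\label{prop:descent}
Suppose that $n\geq2$ and that equality holds in \eqref{eq:main}. Let $m_i>0$. Then equality holds for the polynomial $\partial_iF$ and the derived cover of $m-e_i$. Moreover,
\begin{equation}\label{eq:vanish}
(A^{|s_j|-1}\cdot B_i\cdot B^{m-s_j})=0\qquad\text{whenever }s_j\neq0\text{ and }s_{ji}=0.
\end{equation}
\end{prop}

\begin{proof}
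Members with $s_j=0$ cancel from all the inequalities concerned, so we discard them. For $0\neq s\leq m$ put
$$
\rho(s)=\frac{(A^{|s|-1}\cdot B_i\cdot B^{m-s})}{(A^{|s|}\cdot B^{m-s})}.
$$
If $s_i>0$, then $|s|\rho(s)=s_iG(s-e_i)/G(s)$.

We claim that for every rational $\delta$ with $0<\delta<1/(n\rho(m))$,
\begin{equation}\label{eq:variation}
\big(1-n\delta\rho(m)\big)\,G(m)\,G(0)^{\Lambda-1}\leq\prod_j\Big(G(s_j)\big(1-\delta\rho(s_j)\big)^{|s_j|}\Big)^{\lambda_j}.
\end{equation}
This does not use the equality. By continuity and homogeneity, it suffices to prove it when $F$ comes from nef classes on some $X$. Lemma~\ref{lem:step} gives a nef class $P$ with $A-\delta B_i\geq P$ and $(P^n)\geq(1-n\delta\rho(m))(A^n)-\eta$. By \eqref{eq:kt},
$$
(P^{|s_j|}\cdot B^{m-s_j})\leq\big(1-\delta\rho(s_j)\big)^{|s_j|}(A^{|s_j|}\cdot B^{m-s_j}).
$$
Apply Theorem~\ref{thm:poly} to $P$ and let $\eta\to0$. This proves \eqref{eq:variation}.

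By assumption the two sides of \eqref{eq:variation} agree at $\delta=0$. Comparing derivatives gives $n\rho(m)\geq\sum_j\lambda_j|s_j|\rho(s_j)$. After division by $m_i$, this is the first step in the chain
\begin{align*}
\frac{G(m-e_i)}{G(m)}
&\geq\sum_{\theta_j>0}\lambda_j\theta_j\frac{G(s_j-e_i)}{G(s_j)}+\frac1{m_i}\sum_{\theta_j=0}\lambda_j|s_j|\rho(s_j)\\
&\geq\prod_{\theta_j>0}\Big(\frac{G(s_j-e_i)}{G(s_j)}\Big)^{\lambda_j\theta_j}
\geq\frac{G(m-e_i)}{G(m)}.
\end{align*}
The second step drops a non-negative sum and uses the inequality of arithmetic and geometric means. The third is Theorem~\ref{thm:poly} for $\partial_iF$ and the derived cover, divided by the assumed equality. So all three steps are equalities, and both assertions follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equality}(1)}
For each block $P$, the vector $(s_j)_P$ is either $0$ or $m_P$, and the latter occurs with total weight $1$. Hence \eqref{eq:factor} implies $\prod_jg(s_j)^{\lambda_j}=g(m)$, which is the equality.

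Conversely, assume equality. As in the proof of Theorem~\ref{thm:main}, the function $G$ comes from a volume polynomial of degree $n$. Let $E$ be a set of $n$ elements, of which $m_i$ have colour $i$. The \emph{type} of a subset $S\subset E$ is the vector that counts its elements of each colour. We write $g(S)$ for the value of $g$ at the type of $S$. Spread each weight $\lambda_j$ uniformly over the subsets of type $s_j$. This gives weights $\lambda(S)\geq0$ with $\sum_{S\ni x}\lambda(S)=1$ for every $x\in E$.

Remove from $E$ an element $x$ of colour $i$, and replace each $S$ by $S\setminus\{x\}$. A proportion $\theta_j$ of the subsets of type $s_j$ contain $x$. So the new weights are exactly those attached to the derived cover \eqref{eq:derived}. Repeated use of Proposition~\ref{prop:descent} therefore gives
$$
\log g(T)=\sum_S\lambda(S)\log g(S\cap T)\qquad\text{for every }T\subset E,
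$$
the case $T=\emptyset$ being trivial. By M\"obius inversion we can write $\log g(T)=\sum_{\emptyset\neq U\subset T}c(U)$ in a unique way. The last identity then says that
$$
c(U)\Big(1-\sum_{S\supset U}\lambda(S)\Big)=0\qquad\text{for every }U\neq\emptyset.
$$
So if $c(U)\neq0$, then every $S$ of positive weight that meets $U$ contains $U$.

An element of a cut colour is separated from any other element by some $S$ of positive weight, because the weights are invariant under colour-preserving permutations. Two elements whose colours lie in different blocks are also separated in this way. Hence $c(U)\neq0$ only if $U$ is a single element or all its colours lie in one block. This is \eqref{eq:factor}. \qed

\subsection{Proof of Theorem~\ref{thm:equality}(2)}
We use a form of the Diskant inequality, as in \cite{BFJ09,Cut15,Iko15}.

\begin{lem}\label{lem:diskant}
Let $\dim X=n\geq2$, and let $L,M$ be non-negative real combinations of nef classes with $(L^n)=(M^n)=(L\cdot M^{n-1})>0$. Then $(L\cdot\gamma)\geq(M\cdot\gamma)$ for every product $\gamma$ of $n-1$ nef classes.
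\end{lem}

\begin{proof}
We may assume that $(M\cdot\gamma)>0$. First let $L$ and $M$ be arbitrary ample classes. Put $\kappa=(L\cdot M^{n-1})/(M^n)$ and $\tau=(L\cdot\gamma)/(M\cdot\gamma)$, and suppose that $\tau<\kappa$. Apply Lemma~\ref{lem:slice} to $L$ and $M$. Since $L-t\delta M\geq P_t$, we have $t\delta\leq\tau$. By \eqref{eq:kt} we also have $(P_t^{n-1}\cdot M)\leq(\kappa-t\delta)^{n-1}(M^n)$. Letting $\delta\to0$ in \eqref{eq:slice} gives
$$
(L^n)\leq\big(\kappa^n-(\kappa-\tau)^n\big)(M^n).
$$
By approximation, this also holds for the given $L$ and $M$ if $\tau<\kappa$. For them $\kappa=1$ and $(L^n)=(M^n)$, so $\tau<1$ is impossible.
\end{proof}

Put $L=\sum a_iB_i$. If equality holds, part (1) gives $g(s)=\prod a_i^{s_i}$. Hence
$$
(A^n)=\frac{n!}{m!}\prod_ia_i^{m_i}\cdot(B^m)\qquad\text{and}\qquad a_i(A^{n-1}\cdot B_i)=\frac{m_i}n(A^n).
$$
Thus $(L\cdot A^{n-1})=(A^n)$, and \eqref{eq:kt} gives $(L^n)\leq(A^n)$. On the other hand, $(A^n)$ is the term indexed by $m$ in the multinomial expansion of $(L^n)$. So $(L^n)=(A^n)$, and $(B^{m'})=0$ for all $m'\neq m$.

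Lemma~\ref{lem:diskant} now gives $(L\cdot\gamma)\geq(A\cdot\gamma)$ for every product $\gamma$ of nef classes. In particular
$$
(L^n)\geq(A\cdot L^{n-1})\geq\dots\geq(A^n),
$$
so all these numbers are equal. We may therefore apply the lemma again with $A$ and $L$ exchanged. It follows that $A$ and $L$ are numerically equivalent.

Conversely, the stated conditions give $G(s)=\frac{s!}{|s|!}(L^{|s|}\cdot B^{m-s})=G(0)\prod a_i^{s_i}$, and so equality holds. \qed

\subsection{Proof of Corollary~\ref{cor:rktequality}}
Let $c_{ij}$ be the coefficient of $x^iy^j$ in $((A+xB+yC)^n)$. Equality in \eqref{eq:rkt} means that $c_{00}\,c_{k,n-k}=c_{k0}\,c_{0,n-k}$. This holds if the polynomial is a product $p_1(x)p_2(y)$.

Conversely, assume equality, and take $m=(k,n-k)$ with the cover $\{(k,0),(0,n-k)\}$. By \eqref{eq:vanish}, $(B^{k+1}\cdot A^{n-k-1})=0$. If $k+1<n$, let $\gamma$ be any product of $n-k-1$ nef classes. Apply Theorem~\ref{thm:poly} to the $n$ factors of $B^{k+1}\cdot\gamma$, each with multiplicity one, and to their partition into these two groups. This gives
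$$
(A^n)\cdot(B^{k+1}\cdot\gamma)\leq\binom n{k+1}(B^{k+1}\cdot A^{n-k-1})\cdot(A^{k+1}\cdot\gamma)=0.
$$
Hence $c_{ij}=0$ for $i>k$, and by symmetry also for $j>n-k$. The remaining coefficients are $n!\,G(s)/(s!(m-s)!)$ with $s=m-(i,j)$. By \eqref{eq:factor}, each is a function of $i$ times a function of $j$. Since $c_{k,n-k}>0$, the two factors have degrees $k$ and $n-k$. \qed

\begin{thebibliography}{99}

\bibitem{BT95} B.~Bollob\'as and A.~Thomason. Projections of bodies and hereditary properties of hypergraphs. \emph{Bull. London Math. Soc.} 27 (1995).

\bibitem{BGS94} J.-B.~Bost, H.~Gillet and C.~Soul\'e. Heights of projective varieties and positive Green forms. \emph{J. Amer. Math. Soc.} 7 (1994).

\bibitem{BFJ09} S.~Boucksom, C.~Favre and M.~Jonsson. Differentiability of volumes of divisors and a problem of Teissier. \emph{J. Algebraic Geom.} 18 (2009).

\bibitem{Cha21} F.~Charles. Arithmetic ampleness and an arithmetic Bertini theorem. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021).

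\bibitem{Che10} H.~Chen. Arithmetic Fujita approximation. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 43 (2010).

\bibitem{Cut15} S.~D.~Cutkosky. Teissier's problem on inequalities of nef divisors. \emph{J. Algebra Appl.} 14 (2015).

\bibitem{HS} F.~Hu and J.~Song. Height growth of rational self-maps. arXiv:2610.33570.

\bibitem{HX} J.~Hu and J.~Xiao. Intersection theoretic inequalities via Lorentzian polynomials. arXiv:2304.04191.

\bibitem{HMWX} J.~Huh, M.~Micha{\l}ek, B.~Wang and J.~Xiao. Correlation inequalities for volume polynomials. arXiv:2610.34562.

\bibitem{Iko15} H.~Ikoma. On the concavity of the arithmetic volumes. \emph{Int. Math. Res. Not.} (2015), no.~16.

\bibitem{JL23} C.~Jiang and Z.~Li. Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies. \emph{Math. Z.} 305 (2023).

\bibitem{Laz04} R.~Lazarsfeld. \emph{Positivity in algebraic geometry I}. Springer, 2004.

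\bibitem{LM09} R.~Lazarsfeld and M.~Musta\c{t}\u{a}. Convex bodies associated to linear series. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).

\bibitem{LX17} B.~Lehmann and J.~Xiao. Correspondences between convex geometry and complex geometry. \emph{\'Epijournal G\'eom. Alg\'ebrique} 1 (2017).

\bibitem{Mai00} V.~Maillot. G\'eom\'etrie d'Arakelov des vari\'et\'es toriques et fibr\'es en droites int\'egrables. \emph{M\'em. Soc. Math. Fr.} 80 (2000).

\bibitem{Mor00} A.~Moriwaki. Arithmetic height functions over finitely generated fields. \emph{Invent. Math.} 140 (2000).

\bibitem{Poo04} B.~Poonen. Bertini theorems over finite fields. \emph{Ann. of Math.} 160 (2004).

\bibitem{Pop16} D.~Popovici. Sufficient bigness criterion for differences of two nef classes. \emph{Math. Ann.} 364 (2016).

\bibitem{Tak07} S.~Takagi. Fujita's approximation theorem in positive characteristics. \emph{J. Math. Kyoto Univ.} 47 (2007).

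\bibitem{Tia90} G.~Tian. On a set of polarized K\"ahler metrics on algebraic manifolds. \emph{J. Differential Geom.} 32 (1990).

\bibitem{Wil22} R.~Wilms. On the irreducibility and distribution of arithmetic divisors. Preprint, 2022.

\bibitem{Xia15} J.~Xiao. Weak transcendental holomorphic Morse inequalities on compact K\"ahler manifolds. \emph{Ann. Inst. Fourier} 65 (2015).

\bibitem{Xia19} J.~Xiao. B\'ezout-type inequality in convex geometry. \emph{Int. Math. Res. Not.} (2019), no.~16.

\bibitem{Yua08} X.~Yuan. Big line bundles over arithmetic varieties. \emph{Invent. Math.} 173 (2008).

\bibitem{Yua09} X.~Yuan. On volumes of arithmetic line bundles. \emph{Compos. Math.} 145 (2009).

\bibitem{YZ} X.~Yuan and S.-W.~Zhang. Adelic line bundles on quasi-projective varieties. arXiv:2105.13587.

\bibitem{Zha95a} S.-W.~Zhang. Positive line bundles on arithmetic varieties. \emph{J. Amer. Math. Soc.} 8 (1995).

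\bibitem{Zha95b} S.-W.~Zhang. Small points and adelic metrics. \emph{J. Algebraic Geom.} 4 (1995).

\end{thebibliography}

\end{document}
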